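\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Forbidden stars in multidimensional $0$-$1$ matrices:\\ the error term and exact values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_d(\cS_k,n)$ be the largest number of $1$-entries in a $d$-dimensional $n\times\dots\times n$ matrix in which no $1$-entry sees other $1$-entries along $k$ different axes. F\"uredi, Keszegh and Manuel proved that $\ex_d(\cS_k,n)=\frac{d}{d-k+1}n^{d-1}+o(n^{d-1})$. We show by an explicit construction that the error is at most $d^2n^{d-2}$. This is the correct order of magnitude for all $2\le k\le d$.

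We also determine $\ex_d(\cS_k,n)$ exactly in three cases. The first is $k=d$ and $n\ge500d$. This solves Ebert's hat game for any number of players with many colors, and shows that a conjectured recurrence fails for $d\ge4$. The second is $d=3$, $k=2$, where we confirm the conjectured value $\frac32n(n-1)+1$. The third is $d=2k-2$ and $n>2d$.
\end{abstract}

\section{Introduction}

\subsection{A short history of the star avoidance problem}

Identify a $0$-$1$ matrix with its set of $1$-entries $P\subset B_d(n):=\{0,\dots,n-1\}^d$. A \emph{$k$-star} consists of a point of $P$ and $k$ further points of $P$, each differing from it in a single coordinate, a different one for each. The maximum size of a set without $k$-stars (an \emph{$\cS_k$-free} set) is $\ex_d(\cS_k,n)$. Throughout the paper $n\ge2$ and
\[
\ell:=d-k+1,\qquad r:=d/\ell .
\]

Sawhney and Stoner~\cite{SS} studied this function as the maximum number of non-attacking $\ell$-rooks. They proved the upper bound $rn^{d-1}$, showed that it is asymptotically tight in several special cases, and conjectured that it always is. F\"uredi, Keszegh and Manuel~\cite{FKM} proved that indeed
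\begin{equation}\label{eq:FKM}
\ex_d(\cS_k,n)=rn^{d-1}+o(n^{d-1})
\end{equation}
for all fixed $k\le d$. Their proof uses induced hypergraph packings and gives no explicit error term.

The case $k=d$ is older. In Ebert's hat game~\cite{Eb} each of $d$ players gets a hat of one of $n$ colors at random and sees the other hats. The players simultaneously guess their own colors or pass, and they win if there is a correct guess and no wrong one. By Lenstra and Seroussi~\cite[Proposition 2]{LS}, the best winning probability is $\ex_d(\cS_d,n)/n^d$. Tantipongpipat~\cite{Ta} solved the game for three players and gave an asymptotically optimal strategy for every $d$. The case $d=k=3$ is solved for all boxes in~\cite{FKM}. For $d\ge 4$ the bounds for $\ex_d(\cS_d,n)$ in~\cite{FKM} differ by $\Theta(n^{d-3})$.

\subsection{Definitions, owned and free lines}

An \emph{$i$-line} is a set of $n$ lattice points that differ only in coordinate $i$. A set $P$ is $\cS_k$-free if and only if each of its points is alone on at least $\ell$ lines. For every $p\in P$ we fix a set of exactly $\ell$ directions of such lines and call it the \emph{type} of $p$. We say that $p$ \emph{owns} these directions and the corresponding lines.

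A line without an owner is \emph{free}. Note that if $p\in P$ does not own direction $i$, then the $i$-line through $p$ is free. A \emph{hole} of a free line is a position on it that is not in $P$. Let $F$ be the number of free lines, and let $D$ be the sum of their numbers of holes.

An \emph{$(i,j)$-plane} is a $2$-dimensional cross section with an ordered pair of directions. Its $i$-lines are its \emph{columns} and its $j$-lines are its \emph{rows}. Every line is a column of $d-1$ such planes and a row of $d-1$ such planes.

\subsection{Preliminary results}

\paragraph{The counting bound}
Counting the lines, and then the positions on the free lines, gives
\begin{equation}\label{eq:count}
\ell|P|=dn^{d-1}-F,\qquad nF=(k-1)|P|+D .
\end{equation}
This yields the following bound from~\cite{FKM} (for $k=d$ see also~\cite{LS}):
\begin{equation}\label{eq:upper}
|P|=\frac{dn^d-D}{\ell n+k-1}\le rn^{d-1}-r(r-1)n^{d-2}+O(n^{d-3}).
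\end{equation}

\paragraph{The divisible case}
Suppose that $r$ is an integer. Split the coordinates into $r$ blocks of size $\ell$, and take the points for which exactly one block sum is $0$ modulo $n$. This construction from~\cite{FKM} gives
\begin{equation}\label{eq:blocks}
\ex_d(\cS_k,n)\ge rn^{d-r}(n-1)^{r-1}.
\end{equation}

\section{Main results}

Our first result sharpens~\eqref{eq:FKM} in the whole range.

\begin{theorem}\label{thm:general}
For all $1\le k\le d$ and all $n$,
\[
\ex_d(\cS_k,n)\ge\frac{d}{d-k+1}\,n^{d-1}-d^2n^{d-2}.
\]
Consequently $\ex_d(\cS_k,n)=\frac{d}{d-k+1}n^{d-1}-\Theta(n^{d-2})$ for all fixed $2\le k\le d$.
\end{theorem}

The second statement follows from the first and~\eqref{eq:upper}. The case $k=d$ of~\eqref{eq:upper} also shows that $d^2$ cannot be replaced by anything smaller than $d(d-1)$ for all $k$ at once.

For $k=d$ we find every term. Define $a_d=a_d(n)$ by
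\begin{equation}\label{eq:ad}
a_0=0,\qquad a_d=d\,(n^{d-1}-a_{d-1}).
\end{equation}

\begin{theorem}\label{thm:dd}
If $n\ge500d$, then
\[
\ex_d(\cS_d,n)=a_d(n)=dn^{d-1}-d(d-1)n^{d-2}+d(d-1)(d-2)n^{d-3}-\dots+(-1)^{d-1}d!\,.
\]
\end{theorem}

The range is best possible up to the constant factor, since the formula is false for $n\le d/4$. It was conjectured in~\cite{FKM} that for large $n$ the function $\ex_d(\cS_d,n)$ equals $d(n-1)^{d-1}+\binom d2\ex_{d-2}(\cS_{d-2},n-1)$. Theorem~\ref{thm:dd} shows that it is larger for every $d\ge4$. Both facts are checked in Section~\ref{sec:constr}.

The other conjecture of~\cite{FKM} is true.

\begin{theorem}\label{thm:32}
$\ex_3(\cS_2,n)=\frac32n(n-1)+1$ for all $n\ge2$.
\end{theorem}

\begin{theorem}\label{thm:half}
If $d=2k-2$ and $n>2d$, then $\ex_d(\cS_k,n)=2n^{d-1}-2n^{d-2}$.
\end{theorem}

\subsection{The coefficient of the second term}

Write $\ex_d(\cS_k,n)=rn^{d-1}-c_{d,k}(n)\,n^{d-2}$. By~\eqref{eq:upper} and Theorem~\ref{thm:general},
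\[
r(r-1)-o(1)\le c_{d,k}(n)\le d^2 .
\]
If $r$ is an integer, then $c_{d,k}(n)\to r(r-1)$ by~\eqref{eq:blocks}. We show that this happens in no other case.

\begin{theorem}\label{thm:second}
{\rm(i)} If $r$ is not an integer, then $\liminf_{n\to\infty}c_{d,k}(n)>r(r-1)$.

{\rm(ii)} If $d\ge4$, then $\liminf_{n\to\infty}c_{d,2}(n)\ge\frac{d}{(d-1)(d-2)}$. Equality holds when $d-2$ is a power of $2$.
\end{theorem}

We do not determine the coefficient for all pairs $(d,k)$; see Section~\ref{sec:open}.

\section{The general case, Proof of Theorem~\ref{thm:general}}

We first share out the lines of a small box, allowing an assigned line to contain other chosen points.

\begin{lemma}\label{lem:scheme}
There is a family $\cM$ of pairs $(u,A)$, where $u\in\Z_\ell^d$ and $A$ is an $\ell$-set of directions, with the following properties. For every $i$ and every $i$-line $L$ of $\Z_\ell^d$, exactly one pair has $u\in L$ and $i\in A$. At most $d$ different sets $A$ occur.
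\end{lemma}

\begin{proof}
Write $d=a\ell+t$ with $0\le t<\ell$. Let $I=\{1,\dots,\ell\}$ and $I'=\{\ell+1,\dots,\ell+t\}$, and split the other directions into $a-1$ blocks of size $\ell$. Fix a $t$-element set $J\subset\Z_\ell$. Working in $\Z_\ell$, put
\[
\sigma(u)=\sum_{i=1}^d u_i,\qquad \varphi(u)=\sum_{i\in I}i\,u_i .
\]
The family $\cM$ consists of the pairs
\begin{itemize}
\item $(u,A)$, where $\sigma(u)=0$ and $A$ is one of the $a-1$ blocks;
\item $\big(u,\;I'\cup\{i\in I:\varphi(u)+i\notin J\}\big)$, where $\sigma(u)=0$;
\item $(u,I)$, where $\sigma(u)=1$ and $\varphi(u)\in J$.
\end{itemize}
As $I$ is a complete residue system, all these sets have size $\ell$.

An $i$-line contains exactly one $u$ with $\sigma(u)=0$. This settles the directions outside $I$. For $i\in I$, the only point of the line with $\sigma=1$ is $u+e_i$, and $\varphi(u+e_i)=\varphi(u)+i$. So the line goes to a pair of the third kind if $\varphi(u)+i\in J$, and to a pair of the second kind otherwise.

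If $t=0$, then $a\le d$ sets occur. If $t\ge1$, then at most $(a-1)+\ell+1\le a\ell+1\le d$ sets occur.
\end{proof}

Next we replace each pair by a Latin hypercube and discard the collisions. Blow-ups by Latin hypercubes go back to Blokhuis and Lam~\cite{BL} and were applied to rook packings in~\cite{SS}.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:general}}]
Let $m=\lceil n/\ell\rceil$ and $N=\ell m$. Identify $B_d(N)$ with the set of pairs $(u,y)\in\Z_\ell^d\times\Z_m^d$, the $i$th coordinate being $(u_i,y_i)$. Write $y(A)=\sum_{i\in A}y_i$. Put $(u,y)$ into $P$ if exactly one of the sets $A$ occurring in $\cM$ has $y(A)=0$, and this set satisfies $(u,A)\in\cM$.

Let $(u,y)\in P$ have the set $A$, and let $i\in A$. Suppose that $(u',y')\in P$, with the set $A'$, lies on the same $i$-line. If $i\notin A'$, then $A'\ne A$ and $y(A')=y'(A')=0$, which is excluded. So $i\in A'$, and Lemma~\ref{lem:scheme} gives $(u',A')=(u,A)$. Now $y'(A)=y(A)$ forces $y'=y$. Hence $P$ is $\cS_k$-free.

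We have $|\cM|=r\ell^{d-1}$. For each pair $(u,A)$ the equation $y(A)=0$ has $m^{d-1}$ solutions. For any other $\ell$-set $A'$, exactly $m^{d-2}$ of them also satisfy $y(A')=0$. Therefore
\[
|P|\ge rN^{d-1}\Big(1-\frac{(d-1)\ell}{N}\Big).
\]
Finally keep a random $n$-subset of the $N$ values in each coordinate. On average $(n/N)^d|P|$ points survive. Since $n/N\ge1-\ell/n$, we get
\[
\ex_d(\cS_k,n)\ge rn^{d-1}\,\frac nN\Big(1-\frac{(d-1)\ell}{N}\Big)\ge rn^{d-1}\Big(1-\frac{d\ell}{n}\Big)=rn^{d-1}-d^2n^{d-2}.\qedhere
\]
\end{proof}

\section{The case $k=d$, Proof of Theorem~\ref{thm:dd}}

In this section $\ell=1$, so a type is a single direction.

\subsection{The construction}\label{sec:constr}

No novelty is claimed for the lower bound; compare the strategy of Tantipongpipat~\cite{Ta} and the constructions in~\cite{FKM}. The new part of Theorem~\ref{thm:dd} is the upper bound.

Let $2n>d$. For $x\in B_d(n)$ let $c(x)$ be the least value that occurs at most once among the coordinates of $x$. Put $x$ into $P_d$ if $c(x)$ occurs exactly once. Changing that coordinate gives a point with the same $c$ in which $c$ does not occur. So $P_d$ is $\cS_d$-free.

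Deleting that coordinate is a bijection from the points of $P_d$ of a given type onto $B_{d-1}(n)\setminus P_{d-1}$. Hence $|P_d|=d(n^{d-1}-|P_{d-1}|)$, that is, $|P_d|=a_d$.

Sorting the points of $P_d$ by their number of zeros gives, for large $n$,
\[
a_d(n)=d(n-1)^{d-1}+\sum_{j=2}^d\binom dj a_{d-j}(n-1).
\]
The recurrence conjectured in~\cite{FKM} has only the term $j=2$ of the sum. The term $j=3$ is positive for $d\ge4$.

To see that the formula fails for $d\ge4n$, note that
\[
\Big|1-\frac{a_d}{n^d}\Big|=\frac{d!}{n^d}\,\Big|\sum_{j=0}^d\frac{(-n)^j}{j!}\Big|\ge\frac{d!}{n^d}e^{-n}-\frac n{d+1}\ge\Big(\frac{256}{e^5}\Big)^n-\frac14>1 .
\]

\subsection{Clean and dirty lines}

From now on $d\ge2$, $n\ge500d$, and $P\subset B_d(n)$ is $\cS_d$-free. By~\eqref{eq:count} and~\eqref{eq:ad} we have to prove $F\ge da_{d-1}$. The plan is to find a nearly extremal $(d-1)$-dimensional set among the free lines of each direction. What it lacks will be paid for by holes.

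A free line is \emph{clean of type $j$} if it contains at least $0.9n$ points of type $j$. The other free lines are \emph{dirty}. Let $\beta$ be the number of dirty lines and $H$ their total number of holes. The following facts hold in every $(i,j)$-plane, and they also hold with rows and columns exchanged.

\begin{itemize}
\item[(P1)] If a column is clean of type $j$, then no other column is clean. Indeed, its points own at least $0.9n$ rows, so any other column has at most $0.1n$ points.
\item[(P2)] If a row is clean of a type other than $i$, then at least $0.9n$ columns are free.
\item[(P3)] If fewer than $0.9n$ columns are free, then at most one row is clean. This follows from (P2) and the row version of (P1).
\end{itemize}

\begin{lemma}\label{lem:holes}
$H\ge20d\beta$.
\end{lemma}

\begin{proof}
Let $H_2$ be the total number of holes of the free lines that have at least two holes. We first show that
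\begin{equation}\label{eq:H2}
H_2\le4n\beta .
\end{equation}
The dirty lines contribute at most $n\beta$. Let $L$ be a clean $i$-line of type $j$ with $h\ge2$ holes, and consider the $(i,j)$-plane containing it. Suppose that this plane has $b$ dirty lines, and $w$ points of type $j$ on dirty columns. By (P1) every free column other than $L$ is dirty.

We claim that $h-1\le b+w$. If at least $0.9n$ columns are free, then $b\ge0.9n-1\ge h$. Otherwise consider the $h$ rows through the holes of $L$. At most one is clean by (P3), at most $b$ are dirty, and the rest are owned by points on dirty columns. This proves the claim.

By (P1), different lines $L$ give different ordered planes. Over all ordered planes the numbers $b$ sum to at most $2d\beta$, and the numbers $w$ sum to at most $n\beta$. As $h\le2(h-1)$, the clean lines contribute at most $2(2d+n)\beta\le3n\beta$ to $H_2$. This gives~\eqref{eq:H2}.

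Call a dirty line \emph{mixed} if it has at most $n/20$ holes, and let $\mu$ be the number of mixed lines. Count the pairs $(L,p)$ where $L$ is mixed and $p\in P\cap L$ has a type that occurs at least twice on $L$. There are at least $(0.95n-d)\mu\ge0.9n\mu$ such pairs. If $L$ is an $i$-line and $p$ has type $j$, we look at the $(i,j)$-plane containing $L$.

\smallskip\noindent\textbf{Case 1: at least $0.9n$ columns are free.}
There are at least $0.8n$ free columns $L'\ne L$. Each has at least two holes, one of them on the row of $p$. The line $L'$, this hole and $j$ determine $(L,p)$. So there are at most $dH_2/(0.8n)\le5d\beta$ pairs of this kind.

\smallskip\noindent\textbf{Case 2: fewer than $0.9n$ columns are free.}
Since $L$ is mixed, it has more than $n/20$ points of types other than $j$. Their rows are free, so by (P3) the plane has at least $n/20-1\ge n/25$ dirty rows. At most $25d\beta/n$ ordered planes have this many dirty rows, and each has at most $n$ points that own a row. So there are at most $25d\beta$ pairs of this kind.

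\smallskip
Altogether $0.9n\mu\le30d\beta$, so $\mu\le\beta/15$. Hence $H\ge\frac{14}{15}\beta\cdot\frac n{20}\ge20d\beta$.
\end{proof}

Call a row of an $(i,j)$-plane \emph{good} if at least one of the following holds, and \emph{bad} otherwise:
\begin{itemize}
\item[(a)] some column of the plane is clean of type $j$;
\item[(b)] more than $n/2$ columns of the plane are clean of one common type;
\item[(c)] the row is owned by a point on a dirty column.
\end{itemize}

\begin{lemma}\label{lem:plane}
An $(i,j)$-plane with $b$ dirty lines has at most $10b$ bad rows.
\end{lemma}

\begin{proof}
We may assume that $b<n/10$ and that (a) and (b) fail.

Suppose that some column is clean. Its type is not $j$, so by (P2) at least $0.9n$ rows are free. Thus more than $0.8n$ rows are clean. By (P3) at least $0.9n$ columns are free, so more than $0.8n$ columns are clean. As (b) fails, each clean row differs in type from more than $0.3n$ clean columns. This gives more than $0.24n^2$ crossings of a clean row and a clean column of different types. At each crossing, one of the two lines does not have a point of its type. But a clean line has at most $0.1n$ such positions, so there are at most $0.2n^2$ of these crossings, a contradiction.

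Hence no column is clean, and so every owned row satisfies (c). At most $b$ columns are free, so by (P3) at most $b+1$ rows are free. Finally $b\ge1$. Otherwise all columns are owned, so all points of $P$ in the plane have type $i$ and all $n$ rows are free. Thus there are at most $b+1\le2b$ bad rows.
\end{proof}

\subsection{The induction}

We use induction on $d$, the case $d=1$ being trivial. The induction hypothesis is used only in the next lemma.

\begin{lemma}\label{lem:majority}
Let $Q\subset B_{d-1}(n)$ be $\cS_{d-1}$-free, with types assigned. Let $E$ be the number of its free lines on which no type occurs more than $n/2$ times. Then $|Q|\ge a_{d-1}-E$.
\end{lemma}

\begin{proof}
This is clear for $d=2$, so let $d\ge3$. Fix $j$, and regard the free $j$-lines that have a majority type as points of $B_{d-2}(n)$. If $L$ has majority type $t$, then every other $j$-line in the $(j,t)$-plane of $L$ has fewer than $n/2$ points of $Q$. So these lines form an $\cS_{d-2}$-free set, and by induction there are at most $a_{d-2}$ of them. Therefore
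\[
|Q|\ge(d-1)n^{d-2}-(d-1)a_{d-2}-E=a_{d-1}-E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~{\rm\ref{thm:dd}}]
Fix a direction $i$ and a value $z\in\{0,\dots,n-1\}$. For an $i$-line $L$, let $L(z)$ be its position with $i$th coordinate $z$. Regard the $i$-lines as the points of $B_{d-1}(n)$. The $j$-lines of this box are the $(i,j)$-planes.

Let $Q^+$ consist of all clean $i$-lines, with their types, together with the dirty $i$-lines $L$ for which $L(z)\in P$, with the type of $L(z)$. Two members of $Q^+$ \emph{conflict} if they lie in a common $(i,j)$-plane and one of them has type $j$. Two clean members do not conflict, by (P1). Two dirty members do not conflict, because a point of type $j$ is alone on its row. Delete the dirty members that are in a conflict, and let $R$ be their number. The remaining set $Q$ is $\cS_{d-1}$-free with the given types.

Let $\gamma_i(z)$ be the number of $(i,j)$-planes, over all $j\ne i$, in which the row $x_i=z$ is bad. Take a plane in which this row is good, and view it as a line of $Q$. In case (a) it is owned. In case (b) it has a majority type. In case (c) it is owned unless the dirty column in question, which has type $j$ in $Q^+$, was deleted. A deleted member accounts for at most one plane in this way. So in Lemma~\ref{lem:majority} we have $E\le R+\gamma_i(z)$.

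Let $F_i$ be the number of free $i$-lines, and let $h_i(z)$ be the number of dirty $i$-lines $L$ with a hole at $L(z)$. Then
\[
F_i=|Q|+R+h_i(z)\ge a_{d-1}+h_i(z)-\gamma_i(z).
\]
Sum this over all $i$ and $z$. The numbers $h_i(z)$ add up to $H$. By Lemma~\ref{lem:plane} the numbers $\gamma_i(z)$ add up to at most $10\cdot2(d-1)\beta$, which is at most $H$ by Lemma~\ref{lem:holes}. Hence $nF\ge nda_{d-1}$, and $|P|=dn^{d-1}-F\le a_d$.
\end{proof}

\section{Two more exact values, Proofs of Theorems~\ref{thm:32} and~\ref{thm:half}}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:32}}]
Take all permutations of the triples $(a,a,b)$ with $a<b$, and the point $(n-1,n-1,n-1)$. The point $(a,a,b)$ is alone on the lines $(*,a,b)$ and $(a,*,b)$, and the last point is alone on all its lines. This gives an $\cS_2$-free set of size $3\binom n2+1$.

For the upper bound we need $F\ge3n-2$, by~\eqref{eq:count}. View lattice points as triangles, and lines as edges, of the complete tripartite graph with classes $V_1,V_2,V_3$ of size $n$. Let $G$ be the graph of free lines, and let $e_{ij}$ be its number of edges between $V_i$ and $V_j$.

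Each triangle of $P$ has exactly one edge in $G$. Call this edge its \emph{base} and the opposite vertex its \emph{apex}. An edge not in $G$ lies in exactly one triangle of $P$, and we direct it away from the apex. The bases of the triangles with apex $v$ form a matching $M_v\subset G$ that covers exactly the out-neighbors of $v$.

If every $e_{ij}$ is at least $n$ we are done, so let $e_{23}<n$. Let $X\subset V_2$ and $Y\subset V_3$ be the sets of vertices that meet no edge of $G$ between $V_2$ and $V_3$. Put $x=|X|$ and $y=|Y|$. By symmetry we may assume $1\le x\le y$. Clearly $e_{23}\ge n-x$.

All $xy$ edges between $X$ and $Y$ are directed. Let ${\rm in}(v)$ and ${\rm out}(v)$ denote the degrees in this directed bipartite graph, and let $\deg v$ denote the degree in $G$.

Let $v\in X$. No edge is directed from $V_1$ to $v$, since the base of its triangle would join $v$ to $V_3$. Hence $|M_v|=n-\deg v$. So exactly $\deg v$ of the $n$ edges between $v$ and $V_3$ are directed towards $v$. The same argument applies to $Y$, and we get
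\[
|M_v|=n-\deg v,\qquad \deg v\ge{\rm in}(v)\qquad\text{for all }v\in X\cup Y.
\]
Fix $v\in X$ and $w\in Y$. Exactly ${\rm out}(w)$ edges of $M_w$ meet $X$, and exactly ${\rm out}(v)$ edges of $M_v$ meet $Y$. Thus
\[
e_{12}\ge n-\deg w-{\rm out}(w)+\sum_{u\in X}\deg u,\qquad
e_{13}\ge n-\deg v-{\rm out}(v)+\sum_{u\in Y}\deg u .
\]
Adding these gives
\[
e_{12}+e_{13}\ge2n-{\rm out}(v)-{\rm out}(w)+\sum_{u\in(X\cup Y)\setminus\{v,w\}}{\rm in}(u)=2n+xy-x-y .
\]
Therefore $F\ge3n-2+(x-1)(y-2)$. The product is non-negative, because either $x=1$ or $y\ge x\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:half}}]
Here $d=2\ell$ and $k-1=\ell$. The lower bound is~\eqref{eq:blocks}. By~\eqref{eq:count}, the upper bound follows once we show $D\ge F$.

Call a free line \emph{full} if it has no hole. A free line with $h\ge1$ holes has \emph{surplus} $h-1$, and all other lines have surplus $0$. Let $N$ be the number of full lines and $S$ the total surplus. Then $D-F=S-N$.

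Let $L$ be a full $i$-line, and let $t_j$ be the number of its points that own direction $j$. The $2\ell-1$ numbers $t_j$ with $j\neq i$ sum to $\ell n$. They cannot all lie in $\{0,1,n-1\}$. Indeed, if at most $\ell$ of them equal $n-1$, the sum is at most $\ell n-1$. Otherwise it is at least $(\ell+1)(n-1)>\ell n$.

Choose $j$ with $t:=t_j\notin\{0,1,n-1\}$, and consider the $(i,j)$-plane of $L$. Every other free column has at least $t\ge2$ holes, so $L$ is the only full column. If $b$ columns are owned, the columns have total surplus at least $n-1-b$.

If $b\ge1$, then $t\ne n$, so $s:=n-t\ge2$. The $s$ rows through the points of $L$ that do not own $j$ are free. Each owned column creates at least $s-1$ holes on them. So these rows have total surplus at least $b(s-1)-s\ge b-2$.

In both cases the lines of the plane have total surplus at least $n-3$. Different full lines give different ordered planes, so $(n-3)N\le2(d-1)S$. As $n>2d$, we get $N\le S$.
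\end{proof}

\section{The second term, Proof of Theorem~\ref{thm:second}}

In this section $d$ and $k$ are fixed.

\subsection{Divisibility is necessary}

Suppose that $c_{d,k}(n)\to r(r-1)$ along a sequence of values of $n$. We show that $\ell$ divides $d$. By~\eqref{eq:count} and~\eqref{eq:upper}, the extremal sets have $D=o(n^{d-1})$ and $F=O(n^{d-2})$. Choose $\varepsilon\to0$ so slowly that $\varepsilon n\to\infty$ and $D=o(\varepsilon^2n^{d-1})$.

Call a plane \emph{tame} if it has fewer than $n/2$ free lines and they have fewer than $\varepsilon n$ holes in total. All but $o(\varepsilon n^{d-2})$ planes are tame. A tame plane cannot have two parallel free lines, since they would make at least $(1-\varepsilon)n$ perpendicular lines free. It cannot have a free line in one direction only either. In that case it would contain exactly $n$ points when counted in one direction, and more when counted in the other.

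So a tame plane is of one of two kinds. Either it is \emph{Latin}: it has no free line and each of its points owns both directions. Or it is a \emph{cross}: it has exactly one free line in each direction. In a cross, at least $(1-2\varepsilon)n$ points of each free line own the perpendicular direction.

Call a free line \emph{pure} if each direction is owned by at most $\varepsilon n$ or at least $(1-2\varepsilon)n$ of its points. A line that is not pure lies in a plane that is not tame, and owns through its points more than $\varepsilon n$ perpendicular lines there. A plane has at most $2/\varepsilon$ such lines, so only $o(n^{d-2})$ free lines are not pure. Hence almost every plane is Latin or a cross with two pure lines. On each pure line of a cross, all but $O(\varepsilon n)$ positions carry points of one common type.

For a lattice point $x$, let $T_i(x)$ be the type of the owner of the $i$-line through $x$, or $\emptyset$ if that line is free. Let $i\ne j$, let $x$ be uniformly random, and obtain $x'$ by resampling coordinate $j$. By the description of the planes, the following hold with probability $1-o(1)$:
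\begin{itemize}
\item[(T1)] $j\in T_i(x)$ if and only if $i\in T_j(x)$;
\item[(T2)] if $j\notin T_i(x)$, then $T_i(x')=T_i(x)$.
\end{itemize}

Fix distinct directions $i,j,m$. Let $Z$ be the set of all $x$ with $j\in T_i(x)$, $m\in T_j(x)$ and $m\notin T_i(x)$. We claim that $|Z|=o(n^d)$.

Obtain $x''$ from $x$ by resampling coordinates $i$ and $m$. Outside an event of probability $o(1)$, the condition $x\in Z$ has the following consequences. First, $j\in T_m(x)$ and $i\notin T_m(x)$ by (T1). Next, $T_i(x'')=T_i(x)$ and $T_m(x'')=T_m(x)$ by (T2). Finally, $\{i,m\}\subset T_j(x'')$ by (T1).

Let $W$ be the cross section through $x$ with directions $i,j,m$. Let $\zeta$ be the density of $Z$ in $W$, and let $\rho$ be the proportion of $j$-lines of $W$ that have an owner who also owns $i$ and $m$. Given $x$, the $j$-line through $x''$ is a uniformly random $j$-line of $W$. So we have shown that ${\rm E}[\zeta(1-\rho)]=o(1)$. These $\rho n^2$ owners own $\rho n^2$ different $i$-lines of $W$, all disjoint from $Z$. Hence $\zeta\le1-\rho$. Thus ${\rm E}[\zeta^2]=o(1)$, which proves the claim.

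For large $n$ we can therefore find an $x$ such that all lines through $x$ are owned and the relation $j\in T_i(x)$ is symmetric and transitive. It is then an equivalence relation on the $d$ directions, with classes of size $\ell$. So $\ell$ divides $d$, and (i) follows. \qed

\subsection{Two-stars and covering codes}

Now $k=2$, so every point of $P$ owns all directions but one. A set $C\subset B_s(n)$ \emph{covers} the points at Hamming distance at most one from it. We use the following form of Rodemich's bound~\cite{Ro}, proved in~\cite[Section 3]{SS}. For fixed $s$ and large $n$, a set of size $\alpha n^{s-1}$ with $\alpha\le1$ covers at most $(s\alpha-(s-1)\alpha^2)n^s$ points.

\begin{proof}[Proof of the inequality in {\rm(ii)}]
Let $P$ be extremal, so that $F=O(n^{d-2})$ by Theorem~\ref{thm:general}. Fix $j$, and let $C\subset B_{d-1}(n)$ be the set of free $j$-lines, with $|C|=\alpha n^{d-2}$.

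A $j$-line not covered by $C$ has an owner. This owner lies on a free $i$-line for some $i\ne j$, and all rows of its $(i,j)$-plane are owned. Such a plane has exactly $n$ points, so the number of points on its free columns equals the number of its free columns. Hence at most $F$ of the $j$-lines are uncovered.

If $\alpha\le1$, Rodemich's bound now gives $(1-\alpha)(1-(d-2)\alpha)\le O(1/n)$. So in any case $\alpha\ge\frac1{d-2}-o(1)$. Sum over $j$ and apply~\eqref{eq:count}.
\end{proof}

For the construction we need two known facts.
\begin{itemize}
\item If $q\ge2$ is a power of $2$, there is a linear code $C\subset\F_q^{q+2}$ of dimension $q-1$ and minimum distance $4$~\cite[Chapter 11]{MS}. Deleting any one coordinate gives a code that meets the sphere packing bound, that is, a perfect code of radius one.
\item (Wilson~\cite{Wi}.) Fix $d$ and $e$, and let $m\equiv1\pmod e$ be a sufficiently large prime. Let $K\subset\F_m^*$ be the group of $e$th powers. Then there are $\lambda_1,\dots,\lambda_d\in\F_m$ whose differences $\lambda_j-\lambda_i$, $i<j$, lie in arbitrarily prescribed cosets of $K$.
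\end{itemize}

\begin{proof}[Proof of the equality in {\rm(ii)}]
Let $q=d-2$ and $e=d-1$, and let $C$ be the code above. Take a large prime $m\equiv1\pmod{2e}$, so that $-1\in K$. As $d$ is even, the complete graph on $d$ vertices has a proper edge coloring with $e$ colors. So we can choose the $\lambda_i$ such that, for each $i$, the differences $\lambda_j-\lambda_i$ with $j\ne i$ represent every coset of $K$ exactly once.

Let $n=qm$, and identify $B_d(n)$ with the set of pairs $(u,y)\in\F_q^d\times\F_m^d$. Put
\[
\sigma(y)=\sum_hy_h,\qquad\psi_j(y)=\sum_h(\lambda_h-\lambda_j)y_h .
\]
Let $P_j$ consist of the $(u,y)$ such that $\psi_j(y)=0$ and
\[
\text{either}\quad u\in C+\F_q^*e_j,\qquad\text{or}\quad u\in C\text{ and }\sigma(y)\in K .
\]
The sets $P_j$ are disjoint. Let $P$ be their union.

Consider an $i$-line $L$, and let $U$ be its projection to $\F_q^d$. The form $\psi_i$ is constant on $L$. For $j\ne i$, the equation $\psi_j=0$ determines $y_i$. Call $L$ \emph{special} if $U$ meets $C$ and $\psi_i=0$ on $L$. Only special $i$-lines meet $P_i$.

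Suppose that $U$ misses $C$. By perfectness, $U$ contains exactly one point of $\bigcup_{j\ne i}(C+\F_q^*e_j)$. So $L$ contains exactly one point of $P$.

Suppose that $U$ meets $C$, in the codeword $c$. For $j\ne i$, the only possible point of $P_j$ on $L$ has $u=c$ and $\psi_j=0$. At this point $\sigma(y)=\psi_i/(\lambda_j-\lambda_i)$. This value lies in $K$ for exactly one $j$ if $\psi_i\ne0$, and for no $j$ if $\psi_i=0$.

Thus special $i$-lines meet only $P_i$, and every other $i$-line contains exactly one point of $P$, which is not in $P_i$. So $P$ is $\cS_2$-free, and its free lines are the special ones. There are $|C|m^{d-2}=n^{d-2}/(d-2)$ of them in each direction. By~\eqref{eq:count}, $c_{d,2}(n)\le\frac d{(d-1)(d-2)}$, and there are infinitely many admissible primes $m$.
\end{proof}

\section{Conclusion}

\subsection{Related problems}

\paragraph{Hat games:}
By Theorem~\ref{thm:dd}, with $d$ players and $n\ge500d$ colors the optimal winning probability in Ebert's game is $\sum_{j=1}^d(-1)^{j-1}\frac{d!}{(d-j)!}n^{-j}$. It is attained by the following rule. Each player finds the first color that he sees at most once. He guesses it if he does not see it at all, and passes otherwise.

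\paragraph{Stable star transversals:}
As explained in~\cite{FKM}, the minimum size of a stable star transversal in the Cartesian product of $d$ copies of $K_n$ is $n^d-\ex_d(\cS_d,n)$. Theorem~\ref{thm:dd} determines it for $n\ge500d$.

\subsection{Open problems}\label{sec:open}

The order of the second term is now known for all $d$ and $k$, but its coefficient is not. Theorem~\ref{thm:second}(ii) suggests that for $k=2$ it depends on the existence of good covering codes.

\begin{problem}
Does $c_{d,k}(n)$ converge for all $d$ and $k$? If so, find the limit when $r$ is not an integer.
\end{problem}

When $r$ is an integer and $2n>r$, one can take the points whose $r$ block sums modulo $n$ form an element of the set $P_r$ of Section~\ref{sec:constr}. This gives $\ex_d(\cS_k,n)\ge n^{d-r}a_r(n)$. Theorems~\ref{thm:dd} and~\ref{thm:half} show that equality holds for large $n$ if $\ell=1$ or $r=2$.

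\begin{problem}
Is $\ex_d(\cS_k,n)=n^{d-r}a_r(n)$ whenever $r$ is an integer and $n$ is large?
\end{problem}

\end{document}
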